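\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Topology of automorphism groups]{Topology of the automorphism groups of homogeneous metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Polish group is an absolute (neighborhood) retract if and only if some left translate of its inclusion into its left completion factors through an absolute (neighborhood) retract. Consequently, the automorphism group of any nontrivial separable, approximately ultrahomogeneous metric structure which contains its own averaged square is homeomorphic to $\ell_2$. Melleray's theorem on the Urysohn space is a special case, and the method also covers the Gurarij space, the Poulsen simplex and the hyperfinite $\mathrm{II}_1$ factor.

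We then prove that isometric embeddings of a compact subset of the Urysohn space extend to isometries in a continuous way, and we find the topological type of the isometry group of the Urysohn space with any given distance set.
\end{abstract}
\maketitle

\section{Introduction.}

Uspenskij \cite{Usp} proved that the Urysohn space $\U$ is homeomorphic to the separable Hilbert space $\ell_2$, and Melleray \cite{Mel} proved the same for its isometry group $\Iso(\U)$. Melleray's argument is a back-and-forth construction with parameters, which relies on convex combinations of Kat\v{e}tov maps and on the exact extension of isometries from compact sets. The same conclusion had been obtained by Nhu \cite{Nhu}, with different tools, for the group of measure-preserving transformations of $[0,1]$. For the automorphism group of the hyperfinite $\mathrm{II}_1$ factor, contractibility was proved by Popa and Takesaki \cite{PT}; see Ozawa \cite{Oz} for a recent generalization. Contractibility does not settle the topological type, since even a metric linear space need not be an absolute retract \cite{Cau}.

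Continuous families of self-embeddings are much easier to build than continuous families of automorphisms. Our first result says that self-embeddings are always enough. It holds for every Polish group $G$, the role of the self-embeddings being played by the left completion $\hG$ (see Section 2 for definitions).

\begin{thm*}
A Polish group $G$ is an AR (resp.\ an ANR) if and only if, for some $j\in\hG$, the map $g\mapsto jg$ from $G$ to $\hG$ factors continuously through an AR (resp.\ an ANR).
\end{thm*}

From this we obtain our main result. Given a metric structure $M$, let $M^{[p]}$ be $M\times M$ with coordinatewise operations, averaged predicates, and the $\ell_p$-average of the two distances.

\begin{thm*}
Let $M$ be a separable, approximately ultrahomogeneous metric structure with more than one point. If $M^{[p]}$ embeds into $M$ for some $p\in[1,\infty)$, then $\Aut(M)$ is homeomorphic to $\ell_2$.
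\end{thm*}

The statement is false for $p=\infty$. For $M=\U$ the embedding exists by universality, so Melleray's theorem follows. We actually prove a more flexible result, Theorem \ref{mix}. It shows that the isometry group of the Urysohn sphere, the linear isometry group of the Gurarij space, the affine homeomorphism group of the Poulsen simplex and the automorphism group of the hyperfinite $\mathrm{II}_1$ factor are all homeomorphic to $\ell_2$. We are not aware of an earlier determination of the topological type of the last three groups.

The last two sections return to Urysohn spaces. Le\v{s}nik \cite{Les} showed that finite partial isometries into $\U$ can be extended to isometric embeddings in a continuous way. We obtain surjective extensions from compact sets, and hence a fibered form of Melleray's theorem.

\begin{thm*}
For every nonempty compact $A\subseteq\U$, the restriction map $\Iso(\U)\to\Emb(A,\U)$ is a trivial principal bundle whose fiber is homeomorphic to $\ell_2$.
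\end{thm*}

Finally we treat all the Urysohn spaces $\U_S$ with a prescribed distance set $S$, which were classified by Sauer \cite{Sau}.

\begin{thm*}
Let $\U_S$ be a Urysohn space with distance set $S\neq\{0\}$. Then $\Iso(\U_S)$ is homeomorphic to $\ell_2$ if $S$ is an interval, to $\ell_2\times\N^\N$ if $S$ is not an interval but contains some $[0,\eps]$ with $\eps>0$, and to $\N^\N$ otherwise.
\end{thm*}

Several classical ideas enter the proofs. The alternation between left and right in Sections 3 and 6 is in the spirit of Elliott's approximate intertwining. The use of step functions as a substitute for convex combinations goes back to Hartman and Mycielski \cite{HM}, and to Bessaga and Pe\l czy\'nski \cite{BP}. Lemma \ref{approx} belongs to the theory of locally homotopy negligible sets \cite{Tor}, and our extension arguments follow Dugundji's method. For homeomorphism groups of manifolds, the comparison of the group with its closure was studied by Haver \cite{Hav}.

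\section{Notations and definitions.}

We refer to \cite{Gao} for Polish groups and to \cite{Sak} for absolute retracts (AR) and absolute neighborhood retracts (ANR), which are always metrizable here. An ANR is locally contractible. A continuous map from a closed subset of a metrizable space to an ANR (resp.\ an AR) extends to a neighborhood (resp.\ to the whole space). Every separable metrizable space is homeomorphic to a closed subset of a separable normed space, and it is an ANR (resp.\ an AR) exactly when that subset is a neighborhood retract (resp.\ a retract). We use the theorem of Dobrowolski and Toru\'nczyk \cite{DT} in the following form: \emph{a Polish group which is an AR and is not locally compact is homeomorphic to $\ell_2$.}

Let $G$ be a Polish group and $\varrho$ a compatible left-invariant metric. We write $|g|=\varrho(g,1)$ and $B_\eps=\{g\in G: |g|<\eps\}$. The metric
$$D(g,h)=\varrho(g,h)+\varrho(g^{-1},h^{-1})$$
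is complete. The \emph{left completion} $\hG$ is the completion of $(G,\varrho)$. It is a monoid with jointly continuous multiplication, and its left translations preserve $\varrho$. If $G$ is locally compact then $\hG=G$. Note that
\begin{equation}\label{inv}
\varrho(g^{-1}j,1)=\varrho(j,g)\qquad(g\in G,\ j\in\hG),
\end{equation}
so $kj$ can be made arbitrarily close to $1$ by a choice of $k\in G$.

We say that $G$ is $LC^n$ if for every $\eps>0$ there is $\eta>0$ such that any continuous map from a sphere of dimension at most $n$ to $B_\eta$ extends to a continuous map from the ball to $B_\eps$. The condition $LC^{-1}$ is empty, and $LC^\infty$ means $LC^n$ for all $n$.

If $(M,d)$ is a Polish metric space, $\Iso(M)$ and the spaces $\Emb(A,M)$ of isometric embeddings carry the topology of pointwise convergence, and $\Iso(M|A)$ is the pointwise stabilizer of $A$. We put $d_x(f,g)=d(f(x),g(x))$. For a closed subgroup $G$ of $\Iso(M)$ we take $\varrho=\sum_i2^{-i}\min(1,d_{x_i})$, with $(x_i)$ dense in $M$. Then $\hG$ is the closure of $G$ in $\Emb(M,M)$, and $G$ is the set of surjective elements of $\hG$.

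A \emph{separable metric structure} is a Polish metric space $M$ with a family of continuous operations $M^n\to M$ and continuous predicates $M^n\to\R$. Embeddings preserve these and the distance. We call $M$ \emph{approximately ultrahomogeneous} if any embedding into $M$ of the substructure generated by a finite set can be approximated on that set by automorphisms. In that case every self-embedding of $M$ belongs to the left completion of $\Aut(M)$. For $1\le p<\infty$, the structure $M^{[p]}$ is $M\times M$ with coordinatewise operations, predicates $\frac12(P(\bar x)+P(\bar y))$, and distance
$$d^{[p]}((x,y),(x',y'))=\Big(\frac{d(x,x')^p+d(y,y')^p}{2}\Big)^{1/p}.$$

Simplicial complexes are locally finite and are identified with their underlying spaces; $K^{(n)}$ is the $n$-skeleton of $K$.

\section{A lemma about Polish groups.}

The next lemma replaces the ``back'' half of back-and-forth arguments. It says that if small spheres of $G$ bound small balls in $\hG$, even after a translation, then they bound small balls in $G$.

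\begin{lem}\label{key}
Let $G$ be a Polish group and $j\in\hG$. Assume that for every $\eps>0$ there is an identity neighborhood $W\subseteq G$ such that, for all $n\ge0$ and all continuous $\varphi\colon\mathbb S^n\to W$, the map $j\varphi$ extends to a continuous map from the $(n+1)$-ball to $\{f\in\hG:\varrho(f,j)<\eps\}$. Then $G$ is $LC^\infty$.
\end{lem}

We first recall a standard device. Let $L$ be a subcomplex of $K$ containing all the vertices, and let $\psi\colon L\to G$ be continuous. To \emph{fill} $\psi$, go through the simplices not in $L$ by increasing dimension. Whenever $\psi$ is defined on the boundary of a simplex and can be extended over it, choose an extension whose image has $\varrho$-diameter at most twice the infimum of the possible diameters. (If this infimum is $0$, take the constant extension.) If $G$ is $LC^{n-1}$, the following holds.

\begin{itemize}
\item[($F_n$)] For each $\eps>0$ there is $\delta_n(\eps)\in(0,\eps]$, independent of $K,L,\psi$, with this property: if $\sigma$ is a simplex and $\diam\psi(\sigma\cap L)<\delta_n(\eps)$, then the filling is defined on $\sigma^{(n)}$ and $\diam\psi(\sigma^{(n)})<\eps$.
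\end{itemize}

Indeed, take $\delta_0(\eps)=\eps$. For $n\geq1$, left invariance gives $\eta\le\eps/3$ such that $(n-1)$-spheres of diameter less than $\eta$ bound balls of diameter less than $\eps/6$, and $\delta_n(\eps)=\delta_{n-1}(\eta)$ works.

\begin{proof}[\bf Proof of Lemma \ref{key}]
Let $n\ge0$ and assume that $G$ is $LC^{n-1}$; we show that it is $LC^n$. Let $\Delta$ be an $(n+1)$-simplex. By a subdivision of $\Delta$ we mean an iterated barycentric subdivision, and we call its $(n+1)$-simplices \emph{cells}.

\begin{claim*}
For every identity neighborhood $V$ there is an identity neighborhood $W(V)$ such that the following holds for all $g\in G$ and all identity neighborhoods $U$.
\begin{itemize}
\item[(a)] If $\varphi\colon\partial\Delta\to gW(V)$ is continuous and $T$ is a sufficiently fine subdivision, then $\varphi$ has a continuous extension $\psi\colon T^{(n)}\to gV$ with $\psi(\partial\sigma)\subseteq U\psi(y)$ for all cells $\sigma$ and all $y\in\partial\sigma$.
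\item[(b)] The same is true with $W(V)g$, $Vg$ and $\psi(y)U$.
\end{itemize}
\end{claim*}

\noindent{\bf Proof of the Claim.}
Pick $\eps$ with $B_{3\eps}\subseteq V$, and let $W=W(V)$ be a symmetric neighborhood given by the hypothesis for $\eps$. We first prove (b) for $g=1$. Extend $j\varphi$ to $F\colon\Delta\to\hG$ with $\varrho(F,j)<\eps$. Pick $\eta<\eps$ with $B_\eta\subseteq U$, and set $\delta=\delta_n(\eta)$. By \eqref{inv} and compactness, there is $k\in G$ such that $\varrho(kjz,z)<\delta/3$ for all $z\in\varphi(\partial\Delta)\cup\{1\}$.

Let $T$ be so fine that $\diam F(\sigma)<\delta/3$ for all cells, and let $L=\partial\Delta\cup T^{(0)}$. Set $\psi=\varphi$ on $\partial\Delta$, and at each remaining vertex $v$ choose $\psi(v)\in G$ at distance less than $\delta/3$ from $kF(v)$. Then $\varrho(\psi,kF)<\delta/3$ on $L$, so $\diam\psi(\sigma\cap L)<\delta$ for each cell. By ($F_n$), $\psi$ extends to $T^{(n)}$ with $\diam\psi(\partial\sigma)<\eta$. Its values are at distance less than $\eta+\delta/3+\eps+\delta/3<3\eps$ from $1$, as required.

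Since $W$, $B_{3\eps}$ and $B_\eta$ are symmetric, taking inverses gives (a) for $g=1$. For general $g$, apply (a) to $g^{-1}\varphi$ and $g^{-1}Ug$, apply (b) to $\varphi g^{-1}$ and $gUg^{-1}$, and translate back. \hfill$\square_{\text{claim}}$

\medskip
We now use (a) and (b) alternately. Fix an identity neighborhood $V_0$ and a continuous $\varphi\colon\partial\Delta\to W(V_0)$. We build strictly finer and finer subdivisions $T_k$, continuous maps $\psi_k\colon T_k^{(n)}\to G$ extending one another, identity neighborhoods $V_k$, and elements $g_\sigma\in G$ for the cells $\sigma$ of $T_k$, such that
$$\psi_k(\partial\sigma)\subseteq g_\sigma W(V_k)\quad(k\text{ even}),\qquad
\psi_k(\partial\sigma)\subseteq W(V_k)g_\sigma\quad(k\text{ odd}).$$
Start with $T_0=\Delta$, $\psi_0=\varphi$ and $g_\Delta=1$. Given stage $k$, choose $V_{k+1}\subseteq B_{2^{-k-1}}$ such that, for each of the finitely many cells $\sigma$ of $T_k$,
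\begin{equation}\label{conj}
V_{k+1}^2\subseteq V_k\cap g_\sigma V_kg_\sigma^{-1}\cap g_\sigma^{-1}V_kg_\sigma .
\end{equation}
In each cell of $T_k$ apply the Claim with $U=W(V_{k+1})$, using (a) if $k$ is even and (b) if $k$ is odd, and subdividing all cells the same number of times. This gives $T_{k+1}$ and $\psi_{k+1}$. For each new cell $\tau$ pick $g_\tau\in\psi_{k+1}(\partial\tau)$. Stage $k+1$ is complete.

The union $\psi$ of the $\psi_k$ is defined on the dense set $\Sigma=\bigcup_kT_k^{(n)}$. Let $\sigma$ be a cell of $T_k$ and $x\in\sigma\cap\Sigma$. Take $l>k$ with $x\in T_l^{(n)}$, and cells $\sigma_i$ of $T_i$ with $\sigma=\sigma_k\supseteq\dots\supseteq\sigma_{l-1}\ni x$. In the sequence $g_{\sigma_k},\dots,g_{\sigma_{l-1}},\psi(x)$, the term following $g_{\sigma_i}$ lies in $g_{\sigma_i}V_i$ if $i$ is even, and in $V_ig_{\sigma_i}$ if $i$ is odd. Hence, for even $k$, \eqref{conj} gives
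$$\psi(x)\in(\cdots V_{k+3}V_{k+1})\,g_\sigma\,(V_kV_{k+2}\cdots)\subseteq V_{k+1}^2g_\sigma V_k^2\subseteq g_\sigma V_k^3 .$$
For odd $k$ we get in the same way $\psi(x)\in V_k^3g_\sigma$.

A cell $\sigma$ of $T_k$, $k\ge2$, lies in a cell of $T_{k-1}$. So $\psi(\sigma\cap\Sigma)$ is contained both in a left translate and in a right translate of $V_{k-1}^3$. Its $D$-diameter therefore tends to $0$ as $k\to\infty$, uniformly in $\sigma$. The cells of $T_k$ containing a given $x\in\Delta$ cover a neighborhood of $x$, and if there are several of them then $x\in\Sigma$. Thus the $D$-oscillation of $\psi$ vanishes at every point of $\Delta$. As $D$ is complete, $\psi$ extends to a continuous map from $\Delta$ to the closure of $V_0^3$ in $G$. This map extends $\varphi$, so $G$ is $LC^n$.
\end{proof}

\section{Polish groups which are absolute retracts.}

The property $LC^\infty$ allows us to push polyhedra from $\hG$ into $G$.

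\begin{lem}\label{approx}
Let $G$ be an $LC^\infty$ Polish group, $K$ a simplicial complex, and $F\colon K\to\hG$, $\eps\colon K\to(0,\infty)$ continuous maps. There is a continuous $\psi\colon K\to G$ with $\varrho(\psi(y),F(y))<\eps(y)$ for all $y$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{approx}]
For $y\in K$, let $n_y$ bound the dimensions of the simplices meeting some neighborhood of $y$. Set $\eps_y=\eps(y)/3$ and $\delta_y=\delta_{n_y}(\eps_y)$. Choose a smaller open neighborhood $O_y$ on which $\eps>2\eps_y$ and such that $\diam F(O_y)<\delta_y/3$. By Whitehead's subdivision theorem we may subdivide $K$ so that each simplex $\sigma$ lies in some $O_{y(\sigma)}$; then $\dim\sigma\le n_{y(\sigma)}$.

For each vertex $v$ choose $\psi(v)\in G$ such that $\varrho(\psi(v),F(v))<\delta_{y(\sigma)}/3$ for the finitely many $\sigma$ containing $v$. Fill $\psi$. For each $\sigma$, with $y=y(\sigma)$, property ($F_{n_y}$) shows that $\psi$ is defined on $\sigma$ and satisfies $\varrho(\psi,F)<\eps_y+2\delta_y/3<2\eps_y$ there.
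\end{proof}

Apply this to the constant map $j\in\hG$ on $K=(0,1]$, and take inverses. By \eqref{inv}, we get a continuous path $t\mapsto h_t$ in $G$ with
\begin{equation}\label{path}
\varrho(h_tj,1)<t\qquad(0<t\le1).
\end{equation}

\begin{prop}\label{ext}
Let $G$ be an $LC^\infty$ Polish group and $j\in\hG$. Let $A$ be a nonempty closed subset of a separable normed space $X$, let $O\supseteq A$ be open, and let $f\colon A\to\hG$ be continuous. If $jf$ has a continuous extension $F\colon O\to\hG$, then $f$ has a continuous extension $O\to\hG$ which maps $O\setminus A$ into $G$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{ext}]
Let $\Omega=O\setminus A$ and $t(x)=\min(1,\dist(x,A))$. With $h_t$ as in \eqref{path}, define $R=f$ on $A$ and $R(x)=h_{t(x)}F(x)$ on $\Omega$. For $a\in A$ and $x\in\Omega$,
$$\varrho(R(x),f(a))\le\varrho(F(x),F(a))+\varrho(h_{t(x)}jf(a),f(a)).$$
Both terms tend to $0$ as $x\to a$, so $R$ is continuous.

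Let $r(x)=\dist(x,X\setminus\Omega)\le\dist(x,A)$. Being separable and metrizable, $\Omega$ has a countable star-finite open cover $(U_i)$ such that each $U_i$ lies in a ball with center $x_i\in\Omega$ and radius $r(x_i)/4$. Since $r$ is $1$-Lipschitz, $\|x-x_i\|\le r(x)/3$ for $x\in U_i$. The nerve $K$ of this cover is locally finite. Let $\kappa\colon\Omega\to K$ be given by a subordinate partition of unity, and let $\theta\colon K\to X$ be affine on simplices and send the $i$-th vertex to $x_i$. Balls being convex, we have $\theta(K)\subseteq\Omega$ and $\|\theta\kappa(x)-x\|\le r(x)/3$.

Lemma \ref{approx} gives a continuous $\psi\colon K\to G$ with $\varrho(\psi(y),R\theta(y))<\dist(\theta(y),A)$. If $x\in\Omega$ tends to $a\in A$, then $\theta\kappa(x)\to a$, and so $\psi\kappa(x)\to f(a)$. The map equal to $f$ on $A$ and to $\psi\kappa$ on $\Omega$ is the desired extension.
\end{proof}

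\begin{thm}\label{crit}
For a Polish group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is an ANR (resp.\ an AR).
\item[(ii)] There are $j\in\hG$, an ANR (resp.\ an AR) $Z$, and continuous maps $\alpha\colon G\to Z$, $\beta\colon Z\to\hG$ with $\beta\alpha(g)=jg$ for all $g\in G$.
\end{itemize}
In particular, if $\hG$ is an ANR (resp.\ an AR), then so is $G$.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{crit}]
If (i) holds, take $j=1$ and $Z=G$. Assume (ii). Given $\eps>0$, some neighborhood $Z_0$ of $\alpha(1)$ is contractible inside $\{z:\varrho(\beta(z),j)<\eps\}$. Then $W=\alpha^{-1}(Z_0)$ satisfies the hypothesis of Lemma \ref{key}, so $G$ is $LC^\infty$.

View $G$ as a closed subset of a separable normed space $X$. Extend $\alpha$ to an open set $O\supseteq G$, with $O=X$ if $Z$ is an AR. Composing with $\beta$ extends $g\mapsto jg$ to $O$. Proposition \ref{ext}, applied to the inclusion $G\to\hG$, now gives a retraction of $O$ onto $G$.
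\end{proof}

\section{Topology of automorphism groups.}

To check condition (ii), it is enough to have a binary operation of the following kind.

\begin{defn}
Let $M$ be a Polish metric space and $G$ a closed subgroup of $\Iso(M)$. A \emph{mixing operation} for $G$ is a map $*\colon G\times G\to\hG$ for which there are $j\in\hG$ and $c\in(0,1)$ such that, for all $g,g',h,h'\in G$ and $x\in M$:
\begin{itemize}
\item[(M1)] $g*g=jg$;
\item[(M2)] $d_x(g*h,g'*h')\le\max(d_x(g,g'),d_x(h,h'))$;
\item[(M3)] $d_x(g*h,g'*h)\le c\,d_x(g,g')$ and $d_x(g*h,g*h')\le c\,d_x(h,h')$.
\end{itemize}
\end{defn}

\begin{thm}\label{mix}
If $G$ has a mixing operation, then $G$ is an AR, and there is a continuous $H\colon\hG\times[0,1]\to\hG$ with $H(f,0)=f$ and $H(f,t)\in G$ for all $t>0$. If moreover $\hG\ne G$, then $G$ is homeomorphic to $\ell_2$.
\end{thm}

One cannot allow $c=1$, since $g*h=g$ would then work for every group.

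We first iterate the operation to get weighted means. Let $\Lambda_r$ be the simplex of probability vectors $\lambda=(\lambda_i)_{i\ge1}$ supported in $\{1,\dots,r\}$, and let $\Lambda=\bigcup_r\Lambda_r$.

\begin{lem}\label{means}
Assume that $G$ has a mixing operation. There is $e\in\hG$ such that, for every sequence $(f_i)$ in $\hG$, there is a map $\mu\colon\Lambda\to\hG$ which is continuous on each $\Lambda_r$ and satisfies
\begin{equation}\label{mean}
d_x(\mu(\lambda),eg)\le\max\{d_x(f_i,g):\lambda_i>0\}\qquad(g\in\hG,\ x\in M).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{means}]
By (M2), the operation extends by continuity to $\hG\times\hG$, where (M1)--(M3) still hold. Choose $k_n\in G$, $n\geq0$, such that $j_n=k_nj$ satisfies $\varrho(j_n,1)\le2^{-n}$. Put $f*_ng=k_n(f*g)$; this operation satisfies (M1)--(M3) with $j_n$ in place of $j$. By left invariance the limits $e_n=\lim_l j_nj_{n+1}\cdots j_l$ exist, and $e_n=j_ne_{n+1}$. Set $e=e_0$.

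Let $\mathcal S_n$ be the set of functions $u\colon[0,1)\to\hG$ which are constant on the half-open dyadic intervals of length $2^{-n}$; we also write them as $2^n$-tuples. Define $J_n\colon\mathcal S_n\to\hG$ by $J_0(g)=g$ and
$$J_{n+1}(u_1,\dots,u_{2^{n+1}})=J_n(u_1*_nu_2,\ u_3*_nu_4,\ \dots).$$
For $u\in\mathcal S_n\subseteq\mathcal S_{n+1}$, (M1) gives $J_{n+1}(e_{n+1}u)=J_n(e_nu)$. So $J(u)=J_n(e_nu)$ is well defined on $\bigcup_n\mathcal S_n$, and $J$ sends the constant function $g$ to $eg$. By (M2),
\begin{equation}\label{sup}
d_x(J(u),J(v))\le\max_td_x(u(t),v(t)).
\end{equation}
If $u=v$ outside a dyadic interval of length $2^{-l}$, the right-hand side can be multiplied by $c^l$. Indeed, at each of the last $l$ steps of the recursion the two tuples differ in at most one entry, and (M3) applies.

For $\lambda\in\Lambda_r$ with dyadic entries, let $s_i(\lambda)=\lambda_1+\dots+\lambda_i$, let $u_\lambda$ be equal to $f_i$ on $[s_{i-1}(\lambda),s_i(\lambda))$, and set $\mu(\lambda)=J(u_\lambda)$. If $|s_i(\lambda)-s_i(\lambda')|\le2^{-l}$ for all $i$, then $u_\lambda=u_{\lambda'}$ outside at most $2r$ dyadic intervals of length $2^{-l}$. Changing one interval at a time, we get
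$$d_x(\mu(\lambda),\mu(\lambda'))\le2r\,c^l\max_{i,i'\le r}d_x(f_i,f_{i'}).$$
Thus $\mu$ is uniformly continuous for $\varrho$ on the dyadic points of $\Lambda_r$, and extends continuously to $\Lambda_r$. These extensions are compatible as $r$ varies. For dyadic $\lambda$, \eqref{mean} is a case of \eqref{sup}. The general case follows by approximating $\lambda$ by dyadic vectors with the same support.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mix}]
View $\hG$ as a closed subset of a separable normed space $X$. As in Dugundji's extension theorem, take a countable locally finite partition of unity $\lambda=(\lambda_i)$ on $X\setminus\hG$ and points $f_i\in\hG$ such that $\|y-f_i\|\le2\dist(y,\hG)$ whenever $\lambda_i(y)>0$. With $e$ and $\mu$ given by Lemma \ref{means}, put
$$F(y)=\mu(\lambda(y))\quad(y\notin\hG),\qquad F(g)=eg\quad(g\in\hG).$$
The map $F\colon X\to\hG$ is continuous off $\hG$ by local finiteness. It is continuous at $g\in\hG$ by \eqref{mean}, because $\lambda_i(y)>0$ implies $\|f_i-g\|\le3\|y-g\|$. So $g\mapsto eg$ factors through $X$, and $G$ is an AR by Theorem \ref{crit}.

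To get $H$, apply Proposition \ref{ext} with $O=X\times\R$, $A=\hG\times\{0\}$ and $f(g,0)=g$; the map $(y,t)\mapsto F(y)$ extends $ef$. Finally, if $\hG\ne G$ then $G$ is not locally compact, and the theorem of Dobrowolski and Toru\'nczyk applies.
\end{proof}

\begin{cor}\label{map}
Let $G$ be a closed subgroup of $\Iso(M)$, let $1\le p<\infty$, and let $m\colon(M\times M,d^{[p]})\to M$ be $1$-Lipschitz. Assume that $x\mapsto m(gx,hx)$ belongs to $\hG$ for all $g,h\in G$, and that $x\mapsto m(x,x)$ is not onto. Then $G$ has a mixing operation and is homeomorphic to $\ell_2$.
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{map}]
Take $(g*h)(x)=m(gx,hx)$, $j=1*1\notin G$ and $c=2^{-1/p}$.
\end{proof}

Our main result follows.

\begin{thm}\label{main}
Let $M$ be a separable, approximately ultrahomogeneous metric structure with more than one point. If $M^{[p]}$ embeds into $M$ for some $p\in[1,\infty)$, then $\Aut(M)$ has a mixing operation and is homeomorphic to $\ell_2$.
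\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $m\colon M^{[p]}\to M$ be an embedding. For $g,h\in\Aut(M)$, the map $x\mapsto(gx,hx)$ embeds $M$ into $M^{[p]}$. So $x\mapsto m(gx,hx)$ is a self-embedding of $M$, hence a limit of automorphisms. If $y\neq z$, then $m(y,z)$ is not of the form $m(x,x)$. Corollary \ref{map} applies.
\end{proof}

A countably infinite set with the $\{0,1\}$-valued metric is isometric to its square with the maximum metric, and its isometry group is totally disconnected. So the theorem fails for $p=\infty$.

\begin{cor}\label{examples}
The following Polish groups are homeomorphic to $\ell_2$:
\begin{itemize}
\item[(a)] $\Iso(\U)$, the groups $\Iso(\U|A)$ for $A\subseteq\U$ compact, and the isometry group of the Urysohn sphere;
\item[(b)] the linear isometry group of the Gurarij space $\mathbb G$, with the strong operator topology;
\item[(c)] the group of affine homeomorphisms of the Poulsen simplex $\mathbb P$, with the topology of uniform convergence;
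\item[(d)] the automorphism group of the hyperfinite $\mathrm{II}_1$ factor $\mathcal R$, with the topology of pointwise $\|\cdot\|_2$-convergence.
\end{itemize}
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{examples}]
(a) The Urysohn space is ultrahomogeneous and contains every separable metric space. The sphere has the same properties for spaces of diameter at most $1$. So Theorem \ref{main} applies to both. Isometries between compact subsets of $\U$ extend to isometries of $\U$ \cite{Huh}. Hence we can choose the embedding $m\colon\U^{[1]}\to\U$ with $m(a,a)=a$ on $A$, and every self-embedding fixing $A$ pointwise is a limit of elements of $\Iso(\U|A)$. Now apply Corollary \ref{map}.

(b) The space $\mathbb G$ is approximately ultrahomogeneous and contains a linearly isometric copy of every separable Banach space \cite{KS}, in particular of $\mathbb G^{[1]}$.

(c) This is the group of unital surjective linear isometries of the space $M=A(\mathbb P)$ of continuous real affine functions. It is known (see \cite{Lup}) that $A(K)$ has a unital linear isometric embedding into $M$ for every nonempty metrizable compact convex set $K$, and that every unital linear isometric self-embedding of $M$ is a pointwise limit of surjective ones. Let $\iota\colon A(\mathbb P\times\mathbb P)\to M$ be such an embedding, and let $m(u,v)$ be the image under $\iota$ of the function $(s,t)\mapsto\frac12(u(s)+v(t))$. Then $m$ is $1$-Lipschitz for $d^{[1]}$. Each map $u\mapsto m(gu,hu)$ is linear and unital, and it is isometric because $gu$, $hu$ and $u$ have the same range. If $v$ is not constant, then $m(v,0)$ is not of the form $m(u,u)$. Corollary \ref{map} applies.

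(d) Let $M$ be the operator norm unit ball of $\mathcal R$, with the $\|\cdot\|_2$-distance. Fix an isomorphism $\iota\colon M_2(\mathcal R)\to\mathcal R$. The map $m(x,y)=\iota(\mathrm{diag}(x,y))$ is isometric for $d^{[2]}$, so $x\mapsto m(x,x)$ is not onto. Each $x\mapsto m(gx,hx)$ comes from a unital trace-preserving endomorphism. Such an endomorphism agrees with an inner automorphism on any given finite-dimensional subfactor, so by hyperfiniteness it is a limit of automorphisms. Corollary \ref{map} applies again.
\end{proof}

Theorem \ref{main} also contains Nhu's theorem: take for $M$ the measure algebra of $[0,1]$, and $p=1$.

\section{Stabilizers of compact sets.}

In this section $G\le\Iso(M)$ is a closed subgroup with a mixing operation, $A\subseteq M$ is compact and nonempty, and $G_A=G\cap\Iso(M|A)$. We endow $\Emb(A,M)$ with the uniform distance $d_A$, which is complete and induces its topology. The monoid $\hG$ acts on it continuously, by isometric maps. Let $\iota\colon A\to M$ be the inclusion and $B=G\iota$ its orbit.

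\begin{thm}\label{bundle}
If $B$ is closed in $\Emb(A,M)$, there is a continuous $s\colon B\to G$ such that $s(b)$ extends $b$ for all $b\in B$. Consequently $(b,g)\mapsto s(b)g$ is a homeomorphism from $B\times G_A$ onto $G$, and both $B$ and $G_A$ are ARs.
\end{thm}

For $G=\Iso(\U)$ we have $B=\Emb(A,\U)$ by \cite{Huh}. Together with Corollary \ref{examples}(a), this gives the third theorem of the Introduction.

We will use the following consequence of partitions of unity. Suppose that a condition on a point $q$ of a metrizable space and a number $t>0$ holds for all small enough $t$, locally uniformly in $q$. Then it holds along some continuous positive function $t(q)$, which may be taken smaller than any given one.

\begin{lem}\label{tau}
Assume that $B$ is closed, and let $P=B\times B\times(0,1]$. There is a continuous $\tau\colon P\to G$ such that:
\begin{itemize}
\item[(a)] $d_A(\tau(q)a,a')<\eta$ for all $q=(a,a',\eta)\in P$;
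\item[(b)] for each $b_0\in B$, $\tau(q)\to1$ as $q\to(b_0,b_0,0)$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{tau}]
For $p=(b,b',\eps)\in P$ choose $g_p\in G$ with $g_pb=b'$ and $|g_p|<\eps+\inf\{|g|:gb=b'\}$. Since $B$ is Polish, the orbit maps $G\to B$ are open by Effros' theorem. Hence $g_p\to1$ as $p\to(b_0,b_0,0)$. The set
$$O_p=\{(a,a',\eta)\in P: d_A(a,b)+d_A(a',b')<\eta,\ \eps<2\eta\}$$
is an open neighborhood of $p$. Take a countable locally finite partition of unity $\lambda=(\lambda_i)$ on $P$ with $\lambda_i$ supported in some $O_{p_i}$. Apply Lemma \ref{means} to $(g_{p_i})$, and set $F(q)=\mu(\lambda(q))$.

Let $q=(a,a',\eta)$. If $\lambda_i(q)>0$ then $d_A(g_{p_i}a,a')<\eta$. So \eqref{mean}, with $g=g_q$ and $x\in a(A)$, gives $d_A(F(q)a,ea')<\eta$. When $q\to(b_0,b_0,0)$, the points $p_i$ with $\lambda_i(q)>0$ tend to the same limit, so \eqref{mean} with $g=1$ gives $F(q)\to e$.

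Take $h_t$ as in \eqref{path}, for $j=e$. Then
$$d_A(h_tF(q)a,a')\le d_A(F(q)a,ea')+d_A(h_tea',a'),$$
and $\varrho(h_tF(q),1)\le\varrho(F(q),e)+t$. For a small enough continuous $t(q)\in(0,\eta]$, the map $F'(q)=h_{t(q)}F(q)$ therefore satisfies (a) and (b), with values in $\hG$. Finally, with $H$ as in Theorem \ref{mix}, set $\tau(q)=H(F'(q),t'(q))$, where $t'(q)\in(0,\eta]$ is continuous and small enough to preserve (a).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bundle}]
We define continuous maps $s_n,w_n\colon B\to G$ and $\eps_n\colon B\to(0,2^{-n}]$, with $\eps_{n+1}\le\eps_n$, starting from $s_0=1$. We omit the argument $b$. Given $s_n$, use Lemma \ref{tau}(b) and the continuity of $s_n$ to choose $\eps_n$ so small that
\begin{equation}\label{small}
|\tau(q)|,\quad|s_n^{-1}\tau(q)s_n|,\quad|s_n\tau(q)s_n^{-1}|\ <2^{-n}
\end{equation}
whenever $q$ is, coordinatewise, within $\eps_n$ of $(b,b,0)$ or of $(\iota,\iota,0)$. Then set
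\begin{align*}
w_n&=\tau(\iota,s_n^{-1}b,\eps_n),&s_{n+1}&=s_nw_n&&(n\text{ even}),\\
w_n&=\tau(s_n\iota,b,\eps_n),&s_{n+1}&=w_ns_n&&(n\text{ odd}).
\end{align*}
In both cases $d_A(s_{n+1}\iota,b)<\eps_n$. Hence \eqref{small} holds with $w_{n+1}$ in place of $\tau(q)$. Now
\begin{align*}
s_n^{-1}s_{n+2}&=(s_n^{-1}w_{n+1}s_n)\,w_n&&(n\text{ even}),\\
s_{n+2}s_n^{-1}&=w_n\,(s_nw_{n+1}s_n^{-1})&&(n\text{ odd}),
\end{align*}
and for $n\ge1$ these elements are within $3\cdot2^{-n}$ of $1$. So $s_{2k}$ and $s_{2k+1}^{-1}$ converge uniformly to continuous maps $s,s'\colon B\to\hG$. We have $ss'=\lim_ks_{2k+2}s_{2k+1}^{-1}=\lim_kw_{2k+1}=1$. Thus each $s(b)$ is surjective, and belongs to $G$. Also $s(b)\iota=b$.

The inverse of $(b,g)\mapsto s(b)g$ is $g\mapsto(g\iota,s(g\iota)^{-1}g)$, which is continuous. Both factors of the product are homeomorphic to retracts of the AR $G$.
\end{proof}

\section{Urysohn spaces with other distance sets.}

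Following \cite{Sau}, a Polish metric space $X$ with distance set $S$ is a \emph{Urysohn space} if every isometry between finite subsets extends to an isometry of $X$, and every separable metric space with distances in $S$ embeds into $X$. It is determined by $S$, and denoted by $\U_S$. Recall that a map $f$ on $F\subseteq X$ is \emph{Kat\v{e}tov} if $|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)$ for all $a,b\in F$. In $\U_S$, every $S$-valued Kat\v{e}tov map on a finite set is realized, that is, it is of the form $d(y,\cdot)$.

\begin{thm}\label{all}
Let $X=\U_S$ with $S\ne\{0\}$, and let $I_0$ be the connected component of $0$ in $S$. Then $G=\Iso(X)$ is homeomorphic to
$$\N^\N\ \text{ if }I_0=\{0\},\qquad \ell_2\times\N^\N\ \text{ if }\{0\}\ne I_0\ne S,\qquad\ell_2\ \text{ if }I_0=S.$$
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{all}]
By the Alexandrov--Urysohn characterization of $\N^\N$, a zero-dimensional Polish group which is not locally compact is homeomorphic to $\N^\N$. We also need the following observation.

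\begin{itemize}
\item[$(\dagger)$] If $F\subseteq X$ is finite and nonempty and $x\notin F$, the orbit of $x$ under $\Iso(X|F)$ contains infinitely many points at mutual distance $d(x,F)$.
\end{itemize}

Indeed, given finitely many such points, the map equal to $d(x,\cdot)$ on $F$ and to $d(x,F)$ on these points is Kat\v{e}tov, and a realization provides one more.

If $I_0=\{0\}$, there are arbitrarily small $r>0$ outside $S$, and balls with these radii are clopen. So $X$ is zero-dimensional, and so is $G$, which embeds in $X^\N$. The space $X$ is infinite, and every identity neighborhood contains some $\Iso(X|F)$, which is closed and, by $(\dagger)$, not compact. Hence $G$ is homeomorphic to $\N^\N$.

From now on $I_0\neq\{0\}$. Write $[x]$ for the path component of $x$. Then $[x]=[y]$ if and only if $d(x,y)\in I_0$: one implication holds by continuity of $d(x,\cdot)$, and the other because $[0,r]$ embeds into $X$ for $r\in I_0$. In particular path components are open. If $C,C'$ are two of them, $d(C\times C')$ lies in a single component $I(C,C')$ of $S$, which is an interval.

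\begin{claim*}
Let $C$ be a path component, and let $f$ be a Kat\v{e}tov map on a finite set $F$ with $f(a)\in I(C,[a])$ for all $a\in F$. Then $f$ is realized by a point of $C$.
\end{claim*}

\noindent{\bf Proof of the Claim.}
We may assume $F\ne\emptyset$. Fix $x\in C$. For $a\in F$, choose $u_0=d(x,a),u_1,\dots,u_l=f(a)$ in $I(C,[a])$ with $|u_{i+1}-u_i|\in I_0$. Realizing Kat\v{e}tov maps, we find $x_0=x,x_1,\dots,x_l$ with $d(x_i,a)=u_i$ and $d(x_i,x_{i+1})=|u_{i+1}-u_i|$. All these points lie in $C$, so $|f(a)-d(x,a)|\le d(x_l,x)\in I_0$. Thus $r=\max_{a\in F}|f(a)-d(x,a)|$ belongs to $I_0$. Setting $f(x)=r$ extends $f$ to a Kat\v{e}tov map on $F\cup\{x\}$, and any realization of it lies in $C$. \hfill$\square_{\text{claim}}$

\medskip
Let $N$ be the closed normal subgroup of isometries mapping each path component to itself. By the Claim and back-and-forth, every finite partial isometry $\varphi$ with $[\varphi(a)]=[a]$ for all $a$ extends to an element of $N$. So every isometric self-embedding with that property lies in $\widehat N$.

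Let $E=\{(x,y):[x]=[y]\}$, with the distance $d^{[1]}$. Since intervals are convex, the distance between $(x,y)$ and $(x',y')$ lies in $I([x],[x'])$. Apply the Claim along a dense sequence of $E$, and extend by continuity. Path components being open, we get an isometric embedding $m\colon E\to X$ with $[m(x,y)]=[x]$. Then $(g*h)(x)=m(gx,hx)$ is a mixing operation for $N$, with $c=1/2$, and $1*1$ is not onto. By Theorem \ref{mix}, $N$ is homeomorphic to $\ell_2$. If $I_0=S$ then $N=G$, and we are done.

Assume finally that $I_0\neq S$. For finite nonempty $F$, let $H_F$ be the open subgroup of isometries mapping $[a]$ to itself for each $a\in F$. Each element of $H_F$ agrees on $F$ with an element of $N$, so $H_F=N\cdot\Iso(X|F)$. Hence the open subgroups $H_F/N$ form a neighborhood basis of the identity in the Polish group $G/N$, which is therefore zero-dimensional.

There are infinitely many path components, since $X$ contains an infinite equilateral set with side in $S\setminus I_0$. Apply $(\dagger)$ to a point $x$ whose component does not meet $F$. We see that $H_F/N$, which acts continuously on the discrete set of path components, has an infinite orbit. So it is not compact, and $G/N$ is homeomorphic to $\N^\N$.

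By Michael's zero-dimensional selection theorem \cite{Mic}, a continuous open map from a Polish space onto a zero-dimensional Polish space has a continuous section. Applied to $G\to G/N$, this shows that $G$ is homeomorphic to $N\times G/N$, that is, to $\ell_2\times\N^\N$.
\end{proof}

The three cases occur, for instance, for $S=\{0,1\}$, $S=[0,1]\cup\{3\}$ and $S=[0,\infty)$ respectively.

\end{document}
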